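\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\ex}{\mathbf x}
\newcommand{\E}{\mathcal E}
\newcommand{\W}{\mathcal W}
\newcommand{\Hd}{\mathcal H}
\newcommand{\np}{\nabla_\bot}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\mres}{\,\llcorner\,}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{\bf Nonlinear approximation of 3D smectic liquid crystals: limit energy without walls}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the limit $\e\to0$ of the 3D smectic energy
\[
\E_\e(u)=\frac12\int_\Omega\frac1\e\Big(\partial_zu-\frac{(\partial_xu)^2+(\partial_yu)^2}{2}\Big)^2+\e(\partial_x^2u+\partial_y^2u)^2\,dx\,dy\,dz .
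\]
Novack and Yan showed that, at limit configurations with gradient in $BV\cap L^\infty$, the $\Gamma$-limit is a cubic energy of the walls across which $\nabla u$ jumps. We prove that the extension of this formula to all configurations of finite energy, which is the Aviles-Giga conjecture for this model, is false. Every $BV$ configuration is approximated, strongly and in energy, by Lipschitz configurations without walls. At these the $\Gamma$-limit exists and is given by the Jin-Kohn entropy production, and this measure vanishes on every set of finite area. When unbounded gradients are allowed, the whole energy of a flat wall can instead be moved to countably many points. We also show that a bound on the entropy production gives no compactness in the 3D Aviles-Giga space.
\end{abstract}

\section{Introduction}

This article concerns the behavior as $\e\to0$ of
\begin{equation}\label{energy}
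\E_\e(u)=\frac12\int_\Omega\Big[\frac1\e\Big(\partial_zu-\frac12|\np u|^2\Big)^2+\e(\Delta_\bot u)^2\Big]d\ex ,
\end{equation}
a nonlinear model for the displacement of the layers in a smectic-A liquid crystal (Section~\ref{sec:phys}). We take $\Omega\subset\R^3$ to be a bounded $C^2$ domain and write
\[
\ex=(x,y,z)=(\ex_\bot,z),\qquad \np=(\partial_x,\partial_y),\qquad \Delta_\bot=\partial_x^2+\partial_y^2 .
\]
In the limit the first term imposes the equation
\begin{equation}\label{hj}
\partial_zu=\tfrac12|\np u|^2 .
\end{equation}
Novack and Yan \cite{NY} introduced the space $AG_0^{3D}(\Omega)$ of solutions of \eqref{hj} whose entropy production $Iu$ is a finite measure. They proved that $|Iu|(\Omega)$ is an asymptotic lower bound for \eqref{energy}. If $\nabla u\in BV\cap L^\infty$, they showed that this bound is attained and equals the wall energy
\begin{equation}\label{wall}
\W(u;\Omega)=\int_{J_{\nabla u}\cap\Omega}\frac{|[\np u]|^4}{12\,|[\nabla u]|}\,d\Hd^2 ,
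\end{equation}
where $J_{\nabla u}$ is the jump set and brackets denote jumps. A bound on \eqref{wall} gives no bound in $BV$, so a complete theory has to cover other solutions. The analogue of the Aviles-Giga conjecture is that \eqref{wall} is the $\Gamma$-limit wherever the latter is finite.

We disprove this statement. Our main results are the following.
\begin{itemize}
\item Every solution with $\nabla u\in BV\cap L^\infty$ is the strong limit, with convergence of energies, of uniformly Lipschitz solutions that have no walls. At each of them the $\Gamma$-limit exists and equals the mass of the entropy production, and this measure vanishes on every set of finite area (Theorems~\ref{cascade} and \ref{main}).
\item Among solutions with $\np u\in L^p$ for all $p<4$, a flat wall can be exchanged for countably many point defects with exactly the same total energy. These solutions minimize the limit energy, and the exponent $4$ is sharp (Theorem~\ref{points}).
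\item There are noncompact bounded sequences in $AG_0^{3D}(\Omega)$ with $Iu=0$. Therefore compactness for \eqref{energy} and $\Gamma$-convergence to $|Iu|(\Omega)$ on all of $AG_0^{3D}(\Omega)$ cannot both hold (Theorem~\ref{wild}).
\end{itemize}
We do not identify the $\Gamma$-limit at every solution; see Remark~\ref{open}.

The first result rests on two facts. A wall between opposite horizontal gradients can be replaced by a cross-tie pattern in which the energy is the same and all jumps are smaller. Moreover, the symmetries of \eqref{hj} turn \emph{every} flat wall into a wall of this kind. The replacement can therefore be repeated on the new walls. We construct a polyhedral version of it which has compact support, reduces all jumps by the factor $5/6$, and increases the energy by an arbitrarily small fraction. Under iteration the gradients converge uniformly, the jumps disappear, and the energy remains. A general $BV$ solution is reduced to this case by flattening its walls.

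Physically, the point defects of the second result sit in focal conic domains. Packing a grain boundary with such domains removes the wall, but in the model \eqref{energy} it saves no energy at leading order. Each domain contains one point at which the slope of the layers is infinite, and this point carries the energy of the piece of wall that was removed.

Section~\ref{sec:prelim} contains the background, the heuristic calculation, and the results from \cite{NY} that we use. The cascade is constructed in Section~\ref{sec:cascade} and extended to general $BV$ solutions in Section~\ref{sec:main}. Section~\ref{sec:points} treats point defects, and Section~\ref{sec:wild} treats compactness.

\section{Background and Preliminaries}\label{sec:prelim}

\subsection{Physical background: walls and focal conic domains}\label{sec:phys}

The layers of a smectic are the level sets of a phase $z-u$. In \eqref{energy} the first term penalizes changes in their spacing and the second penalizes their bending. The nonlinear term in the compression matters even for small strains, as Brener and Marchenko \cite{BM} showed for the edge dislocation. Santangelo and Kamien \cite{SK} found solutions in which the two terms balance, and the one-dimensional wall profiles of \cite{NY} are of this type.

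Grain boundaries in smectics are often split into focal conic domains, whose singularities are curves \cite{Bid,KL}. Alexander, Chen, Matsumoto and Kamien \cite{ACMK} describe these textures as null hypersurfaces in Minkowski space, and obtain a split grain boundary by tiling a plane with circles. The solutions in Section~\ref{sec:points} are these hypersurfaces, written in light-cone coordinates. What we add there is the computation of their limit energy.

\subsection{Mathematical background: the Aviles-Giga conjecture}

For $u=z/2+\phi(x,y)$, the energy \eqref{energy} reduces, up to constants and a boundary term, to the planar Aviles-Giga functional. Aviles and Giga \cite{AG87} conjectured that its limit is an integral of $|[\nabla\phi]|^3$ over the jump set. The lower bound was developed in \cite{JK,AG99,ADM}, compactness was proved in \cite{ADM,DKMO}, and the upper bound for $BV$ gradients in \cite{CDL,Pol}.

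Beyond $BV$, the central question is whether entropy productions concentrate on the jump set \cite[Conjecture 1]{DO}. De Lellis and Otto \cite{DO} proved that the remaining part vanishes on sets of finite length. Marconi proved concentration for bounded solutions of Burgers' equation \cite{Mar1}, which is the $y$-independent case of \eqref{hj}, and for a model from micromagnetics \cite{Mar2}. For the planar eikonal equation there are recent partial results in \cite{LM,LLP}, where the general case is listed as open. Theorem~\ref{main} shows that concentration fails for \eqref{hj}, even for Lipschitz limits of sequences with bounded energy.

De Lellis \cite{DeL} showed that the wall formula fails for the Aviles-Giga functional in three dimensions. That is a different functional and a different kind of failure: the formula is too large already for $BV$ gradients. For \eqref{energy} it is correct on $BV$ and too small beyond $BV$.

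\subsection{Heuristic Construction}

Our model wall is
\[
w_0=|y|+\tfrac z2 ,
\]
which has energy $2/3$ per unit area. The function $z/2+\dist(\ex_\bot,2\mathbb Z\times\{0\})$ also solves \eqref{hj}, and its gradient approaches $\nabla w_0$ as $|y|\to\infty$. The wall has been replaced by vortex lines, which cost nothing in the limit, and by transverse walls at odd integer values of $x$. Across these the gradient jumps by $2(1+y^2)^{-1/2}$. The energy per period and per unit length in $z$ is
\[
\frac23\int_\R\frac{dy}{(1+y^2)^{3/2}}=\frac43 ,
\]
exactly that of $w_0$. This is a planar computation for which we claim no novelty. The pattern is a cross-tie wall as in \cite{ARS}, and related microstructures appear in \cite{ADM}. In the planar model the computation applies only to opposite gradients. For \eqref{hj} it applies to every flat wall, because of the symmetries \eqref{sym} below.

\subsection{The 3D Aviles-Giga Space and the $\Gamma$-Limit}

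A \emph{solution} in a bounded open set $U$ is a function $u\in W^{1,3/2}(U)$ satisfying \eqref{hj} a.e. On $\R^3$ we require this locally. A \emph{$BV$ solution} is a Lipschitz solution with $\nabla u\in BV$. We say that $u_n\to u$ \emph{strongly} if $u_n\to u$ in $W^{1,3/2}$ and $\np u_n\to\np u$ in $L^3$. We set $\E_\e=+\infty$ outside $H^2(\Omega)$, and denote by $\E'$ and $\E''$ the lower and upper $\Gamma$-limits of $\E_\e$ for strong convergence. Both are strongly lower semicontinuous.

For an orthonormal basis $\{\xi,\eta\}$ of $\R^2$ and $m\in\R^3$, let
\[
\Sigma_{\xi\eta}(m)=\Big(m_3m_\xi-\frac{m_\xi m_\eta^2}2-\frac{m_\xi^3}6\Big)\xi-\Big(m_3m_\eta-\frac{m_\eta m_\xi^2}2-\frac{m_\eta^3}6\Big)\eta+\frac{m_\eta^2-m_\xi^2}2\,\hat z ,
\]
where $m_\xi=m_\bot\cdot\xi$ and $m_\eta=m_\bot\cdot\eta$. Let $\Sigma$ correspond to the standard basis and $\Sigma'$ to its rotation by $\pi/4$. Then
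\[
Iu=\big(\dive\Sigma(\nabla u),\dive\Sigma'(\nabla u)\big).
\]
We put $|Iu|(U)=+\infty$ if $Iu$ is not a finite measure in $U$.

\begin{theorem}[{\cite[Theorems 3.2, 3.6, 4.1 and Proposition 3.5]{NY}}]\label{ny}\leavevmode
\begin{enumerate}[(i)]
\item For open $U$, the map $u\mapsto|Iu|(U)$ is strongly lower semicontinuous.
\item If $u$ is a $BV$ solution, then $|Iu|=\W(u;\cdot)$.
\item Let $\e_n\to0$, let $u_n\in H^2(U)$ converge strongly to $u$, and assume $\e_n^2\int_U\det\np^2u_n\to0$. Then the lower limit of the energies $\E_{\e_n}(u_n)$, computed on $U$, is at least $|Iu|(U)$.
\item If $u$ is a $BV$ solution in $\Omega$, there are $u_\e\in H^2(\Omega)$ with $u_\e\to u$ in $W^{1,p}$ for all $p<\infty$ and $\E_\e(u_\e)\to\W(u;\Omega)$.
\end{enumerate}
\end{theorem}

Part (iv) is based on a theorem of Poliakovsky \cite{Pol}. The hypothesis on the determinant in (iii) can be removed.

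\begin{lemma}\label{sandwich}
For every solution $u$ in $\Omega$ we have $|Iu|(\Omega)\le\E'(u)$. If $BV$ solutions $u_k$ converge strongly to $u$, then $\E''(u)\le\liminf_k\W(u_k;\Omega)$.
\end{lemma}

\begin{proof}
Let $u_n\to u$ strongly with $\E_{\e_n}(u_n)\le C$. For $\varphi\in C_c^\infty(\Omega)$,
\[
\|\np^2(\varphi u_n)\|_{L^2}=\|\Delta_\bot(\varphi u_n)\|_{L^2}\le C\e_n^{-1/2}.
\]
Hence Theorem~\ref{ny}(iii) applies on every $U\Subset\Omega$, and we let $U$ exhaust $\Omega$. The second claim follows from Theorem~\ref{ny}(iv) and the lower semicontinuity of $\E''$.
\end{proof}

The same lower bound holds on every open subset of $\Omega$. So if $\E''(u)=|Iu|(\Omega)<\infty$, the energy densities of any recovery sequence converge to the measure $|Iu|$.

\begin{lemma}\label{strong}
Let $u_k,u$ be solutions in a bounded open set $U$. Suppose that $u_k\to u$ in $L^{3/2}$ and that $\np u_k$ is bounded in $L^p$ for some $p>3$. Then $\np u_k\to\np u$ in $L^q$ for all $q<p$, and $u_k\to u$ strongly.
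\end{lemma}

\begin{proof}
For $\varphi\in C_c^\infty(U)$ we have $\int\varphi|\np u_k|^2=-2\int u_k\partial_z\varphi\to\int\varphi|\np u|^2$. Together with weak convergence, this gives convergence of $\np u_k$ in $L^2_{\rm loc}$. H\"older's inequality and \eqref{hj} give the rest.
\end{proof}

\subsection{Properties of Walls}

Let $u$ be a $BV$ solution and let $\nu$ be the normal to $J_{\nabla u}$. Since $[\nabla u]$ is parallel to $\nu$, the coarea formula gives
\begin{equation}\label{slice}
\W(u;U)=\frac1{12}\int_\R\int_{J_{\nabla u}\cap U\cap\{z=t\}}|[\np u]|^3\,d\Hd^1\,dt .
\end{equation}
When $m_3=|m_\bot|^2/2$, the horizontal part of $\Sigma_{\xi\eta}(m)$ is $(m_\xi^3\xi-m_\eta^3\eta)/3$. The chain rule, as in \cite[Proposition 3.5]{NY}, and the identity $\frac13[p^3][p]-\frac14[p^2]^2=\frac1{12}[p]^4$ yield
\[
\dive\Sigma_{\xi\eta}(\nabla u)=\frac{[\partial_\xi u]^4-[\partial_\eta u]^4}{12\,[\nabla u]\cdot\nu}\,\Hd^2\mres J_{\nabla u}.
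\]
Call a wall \emph{calibrated} if it is a convex crease in a plane $\{y=\text{const}\}$ or a concave crease in a plane $\{x=\text{const}\}$. It follows that
\begin{equation}\label{cal}
Iu=(-\W(u;\cdot),0)\quad\text{on calibrated walls.}
\end{equation}

Equation \eqref{hj} is invariant under translations, addition of constants, rotations about the $z$-axis, and the maps sending $u$ to
\begin{equation}\label{sym}
u(\ex_\bot+zc,z)+c\cdot\ex_\bot+\tfrac12|c|^2z,\qquad Au(\ex_\bot,Az),\qquad ru(\ex/r),
\end{equation}
where $c\in\R^2$, $A\ne0$ and $r>0$. Any composition of these acts on the domain by an affine map and multiplies the size of differences of $\np u$ by a constant. By \eqref{slice}, it also multiplies the measure $\W$ by a constant.

A \emph{flat wall of strength $A>0$} is the maximum or minimum of two affine solutions whose horizontal gradients are at distance $2A$. Every flat wall is the image of $w_0$ under a symmetry which multiplies the size of differences of $\np u$ by $A$.

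We say that $\nabla u$ is \emph{continuous at $\ex$} if its essential oscillation on $B_r(\ex)$ tends to zero with $r$.

\begin{lemma}\label{density}
Let $u$ be a Lipschitz solution with $|Iu|(\Omega)<\infty$. Suppose that $|Iu|$ is concentrated on an open set $H$, and that $\nabla u$ is continuous at $\Hd^2$-a.e.\ point of $H$. Then $\nabla u$ is continuous at $|Iu|$-a.e.\ point, $|Iu|$ vanishes on every set of $\sigma$-finite $\Hd^2$ measure, and $\Hd^2(J_{\nabla u})=0$.
\end{lemma}

\begin{proof}
Let $\theta(\ex)=\limsup_{r\to0}|Iu|(B_r(\ex))/(\pi r^2)$. By \cite[Theorem 2.56]{AFP}, $|Iu|\le4t\,\Hd^2$ on $\{\theta\le t\}$ and $|Iu|\ge t\,\Hd^2$ on $\{\theta\ge t\}$.

Testing with radial cutoffs gives
\[
|Iu(B_r(\ex))|\le Cr^2\operatorname*{ess\,osc}_{B_r(\ex)}\nabla u .
\]
Also $|Iu(B_r(\ex))|/|Iu|(B_r(\ex))\to1$ for $|Iu|$-a.e.\ $\ex$. Thus $\theta\le C$ holds $|Iu|$-a.e., so $|Iu|\ll\Hd^2$ and $\nabla u$ is continuous $|Iu|$-a.e. The same estimate now gives $\theta=0$ $|Iu|$-a.e. Hence $|Iu|$ vanishes on sets of finite $\Hd^2$ measure, and $\Hd^2(\{\theta>0\})=0$.

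At a jump point $\ex$, the functions $r^{-1}(u(\ex+r\,\cdot)-u(\ex))$ converge strongly to a flat wall. So $\theta(\ex)>0$ by Theorem~\ref{ny}(i) and (ii).
\end{proof}

\section{The Cross-Tie Cascade}\label{sec:cascade}

We first remove a single flat wall.

\begin{theorem}\label{cascade}
Let $w$ be a flat wall of strength $A$, let $U$ be a bounded open set, and let $\delta>0$. There are Lipschitz solutions $w^0=w,w^1,w^2,\dots$ and $\tilde w$ in $\R^3$, all equal to $w$ outside $U$, such that:
\begin{enumerate}[(i)]
\item $\nabla(w^k-w)\in BV(\R^3)$, and its derivative is concentrated in $U$;
\item $\|w^k-w\|_\infty\le\delta$, $\|\np(w^k-w)\|_\infty\le4A$, and $\|w^k-\tilde w\|_{W^{1,\infty}}\to0$;
\item $\nabla\tilde w$ is continuous at every point of $U$ outside a countable union of segments;
\item $\W(w;U)-\delta\le|I\tilde w|(U)=\lim_k\W(w^k;U)\le(1+\delta)\W(w;U)$.
\end{enumerate}
\end{theorem}

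With $U=\Omega$, Lemma~\ref{sandwich} gives $\E'(\tilde w)=\E''(\tilde w)=|I\tilde w|(\Omega)$, whereas $\Hd^2(J_{\nabla\tilde w}\cap\Omega)=0$. This already disproves the wall formula.

The proof uses the following building block. Let $0<a\le3/5$ and $N\in\mathbb N$, set $\alpha_k=ka/N$, and let $0<s\le\alpha_1/4$. For $\tau=\pm1$ put
\[
h_\tau(\alpha)=\sqrt{1-\alpha^2-2\tau s\alpha}.
\]
On $[0,a]$ this function is strictly concave, with $h_\tau\ge1/2$ and $|h_\tau'|\le2$. Define
\begin{equation}\label{block}
f_\tau=\max_{0\le k\le N}\Big\{\alpha_k(1-|x|-\tau sz)+h_\tau(\alpha_k)|y|\Big\},\qquad b=\frac z2+\min\{f_+,f_-\}.
\end{equation}
The affine pieces of $b$ have horizontal gradient $(\pm\alpha_k,\pm h_\tau(\alpha_k))$ and $z$-derivative $\frac12-\tau s\alpha_k$. Hence $b$ is a solution.

The term $k=0$ in \eqref{block} is $|y|$, so $b\ge w_0$. For $y\neq0$ the terms form a strictly concave sequence in $k$. Therefore $f_\tau>|y|$ exactly when the term $k=1$ exceeds the term $k=0$, and
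\begin{equation}\label{P}
P:=\{b>w_0\}=\{\psi<1\},\qquad \psi=\max_{\tau}\big(|x|+\tau sz+\gamma_\tau|y|\big),\qquad \gamma_\tau=\frac{1-h_\tau(\alpha_1)}{\alpha_1}.
\end{equation}
Since $\frac12(1-h_\tau^2)\le1-h_\tau\le1-h_\tau^2$ at $\alpha_1$, we have $\alpha_1/4\le\gamma_\tau\le2\alpha_1$. Thus $P$ is a convex polytope contained in $\{|x|+s|z|+\alpha_1|y|/4<1\}$. Its \emph{base} is the diamond
\[
F=P\cap\{y=0\}=\{y=0,\ |x|+s|z|<1\},\qquad \W(w_0;F)=\frac4{3s}.
\]
Points of $\overline P$ with $y\ne0$ project along the $y$-axis into the relatively open set $F$.

\begin{lemma}\label{blocklemma}
Let $a=3/5$ and $s=N^{-5}$. For large $N$, all walls of $b$ in $\overline P$ have strength at most $5/6$, and
\[
\|\np(b-w_0)\|_\infty\le\tfrac23,\qquad \W(b;\overline P)\le\big(1+\tfrac CN\big)\W(w_0;F),
\]
where $C$ is an absolute constant.
\end{lemma}

\begin{proof}
In $\{y>0\}$ the values of $\np b$ lie within $O(s)$ of the arc $\{(\alpha,\sqrt{1-\alpha^2}):|\alpha|\le3/5\}$. This arc has diameter $6/5$ and lies within $\sqrt{2/5}<2/3$ of $(0,1)$. The situation in $\{y<0\}$ is symmetric. Near $F$ only the terms $k=N$ are active, so the wall in $F$ has strength $h_\tau(3/5)=4/5+O(s)$. This proves the first two claims.

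The function $b$ is even in $x$ and $y$, nonincreasing in $|x|$, and increasing in $|y|$. Hence its walls in $\{xy=0\}$ are calibrated. Let $W_1$ be their energy in $\overline P$, and let $W_2$ be the energy of the other walls. The field $\Sigma(\nabla b)-\Sigma(\nabla w_0)$ has compact support, so its divergence has integral zero. By \eqref{cal},
\[
W_1\le\W(w_0;F)+W_2 .
\]
It remains to show that $W_2\le C/(Ns)$. We use \eqref{slice}, noting that the horizontal sections of $\overline P$ have diameter at most $CN$ and that $|z|\le1/s$ in $\overline P$. Up to finitely many segments, the walls in question are of two kinds.

If $f_+\ne f_-$, then $b-z/2$ agrees locally with one $f_\tau$. By strict concavity, the wall separates two consecutive terms in \eqref{block}. There are at most $8N$ such walls and their jumps are at most $C/N$. Their total energy is at most
\[
CN\cdot N^{-3}\cdot N\cdot s^{-1}=\frac C{Ns}.
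\]

Otherwise $f_+=f_->|y|$. The $k$-th term of $f_+$ minus the $k$-th term of $f_-$ equals
\[
-2s\alpha_k\Big(z+\frac{2|y|}{h_+(\alpha_k)+h_-(\alpha_k)}\Big).
\]
If $z>0$ or $z<-2|y|$, this has the same strict sign for all $k\ge1$, which is incompatible with $f_+=f_->|y|$. So these walls lie in $\{|z|\le CN\}$. There are at most $4N^2$ of them and their jumps are bounded. Their total energy is at most $CN^4=C/(Ns)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{cascade}]
Set $A_k=(5/6)^kA$. Choose large integers $N_k$ with $\prod_k(1+C/N_k)\le1+\delta$, where $C$ is as in Lemma~\ref{blocklemma}. We construct $w^k$ together with open sets $G_k\subset U$ so that (i) holds and
\begin{itemize}
\item $\nabla w^k$ takes finitely many values;
\item $U\setminus G_k$ is contained in a countable union of segments;
\item near each point of $G_k$, the function $w^k$ is affine or is a flat wall of strength at most $A_k$.
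\end{itemize}
We start with $G_0=U$. In the inductive step we may prescribe any $\sigma_k>0$ as a bound for $\|w^{k+1}-w^k\|_\infty$.

\emph{Step 1: Placing the blocks.} Let $J$ be the set of points of $G_k$ near which $w^k$ is not affine. It is relatively closed in $G_k$. Each connected component $\Gamma$ of $J$ is a relatively open subset of a plane, and near $\Gamma$ the function $w^k$ agrees with a single flat wall $w_\Gamma$. The sets
\[
U_\Gamma=\big\{\ex:\ 2\dist(\ex,\Gamma)<\dist\big(\ex,(J\setminus\Gamma)\cup G_k^c\big)\big\}
\]
are disjoint open neighborhoods of the components.

Given $\ex\in U_\Gamma$, consider the ball centered at $\ex$ whose radius is the right side of this inequality. It lies in $G_k$, meets $\Gamma$, and meets no other component. By connectedness, $\Gamma$ contains the whole intersection of its plane with this ball. Hence $w^k=w_\Gamma$ in $U_\Gamma$, and the plane meets $U_\Gamma$ exactly in $\Gamma$.

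Use a symmetry to normalize $w_\Gamma$ to $w_0$. Up to translations we need only finitely many symmetries. Let $b,P,F$ be as in Lemma~\ref{blocklemma} with $N=N_k$. In the coordinates $x\pm sz$ the diamond $F$ is a square, so it generates a dyadic grid in $\{y=0\}$. To a dyadic diamond $\mathbf q+rF$ we attach the polytope $\mathbf q+rP$ and the perturbation
\[
r\,(b-w_0)\big((\ex-\mathbf q)/r\big).
\]
Call the diamond admissible if, in the original variables, the closed polytope lies in $U_\Gamma$ and the perturbation is bounded by $\sigma_k$. Near a point of $\Gamma$ all small diamonds are admissible. Hence the closures of the maximal admissible diamonds cover $\Gamma$.

Let $F_i$, $P_i$, $\phi_i$ be the maximal diamonds for all $\Gamma$, with their polytopes and perturbations. By the projection property of $P$, two of the sets $\overline{P_i}$ can meet only along the edges of their bases.

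This family is locally finite in $G_k$. Indeed, the polytopes are disjoint, lie in $U$, and have finitely many shapes, so only finitely many exceed a given diameter. An accumulation point in $G_k$ would therefore lie on some $\Gamma$. But near such a point the maximal diamonds are not arbitrarily small.

\emph{Step 2: The next solution.} Set $w^{k+1}=w^k+\sum_i\phi_i$. This is a Lipschitz solution, since in each $P_i$ it is the image of $b$ under a symmetry. Its gradient takes finitely many values. Since there are finitely many shapes,
\[
\sum_i|D\nabla\phi_i|(\R^3)\le C_k\sum_i\Hd^2(F_i)\le C_k'\,\W(w^k;U)<\infty ,
\]
which gives (i).

Let $G_{k+1}$ be $G_k$ minus the edges of the affine pieces of all the blocks, including the edges of their bases. It is open by local finiteness. Lemma~\ref{blocklemma} gives the remaining inductive property, as well as
\begin{equation}\label{step}
\|\np(w^{k+1}-w^k)\|_\infty\le\tfrac23A_k,\qquad \W(w^{k+1};U)\le\big(1+\tfrac C{N_k}\big)\W(w^k;U).
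\end{equation}

\emph{Step 3: The limit.} We now specify $\sigma_k$. We require $\sigma_0\le\delta/2$ and $\sigma_k\le\sigma_{k-1}/2$. We also require that every solution $u$ with $\|\np(u-w)\|_\infty\le4A$ and $\|u-w^k\|_\infty\le2\sigma_k$ satisfy
\begin{equation}\label{fast}
|Iu|(U)\ge\W(w^k;U)-2^{-k}\delta .
\end{equation}
This is possible by Lemma~\ref{strong} and Theorem~\ref{ny}(i) and (ii).

Since $\sum_{j\ge k}\frac23A_j=4A_k$, the estimate \eqref{step} and equation \eqref{hj} show that $w^k$ converges in $W^{1,\infty}$ to a solution $\tilde w$, and that (ii) holds. At a point of $\bigcap_kG_k$, the essential oscillation of $\np\tilde w$ on small balls is at most $2A_k+8A_k$, for any given $k$. This and \eqref{hj} prove (iii).

Finally, \eqref{fast} applies to $u=\tilde w$ for every $k$, while $|I\tilde w|(U)\le\liminf_k\W(w^k;U)$ by lower semicontinuity. Together with \eqref{step}, this proves (iv).
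\end{proof}

\section{Diffuse Energy Near Every $BV$ Solution}\label{sec:main}

The following theorem is our main result.

\begin{theorem}\label{main}
Let $u$ be a $BV$ solution in $\Omega$. There are Lipschitz solutions $u_j\in AG_0^{3D}(\Omega)$ with
\[
u_j=u\ \text{ on }\partial\Omega,\qquad \|\np u_j\|_\infty\le6\|\np u\|_\infty,\qquad u_j\to u\ \text{ in }W^{1,p}(\Omega)\ \text{ for all }p<\infty,
\]
such that:
\begin{enumerate}[(i)]
\item $\Hd^2(J_{\nabla u_j})=0$;
\item $\E'(u_j)=\E''(u_j)=|Iu_j|(\Omega)$, and these numbers converge to $\W(u;\Omega)$;
\item $\nabla u_j$ is continuous at $|Iu_j|$-a.e.\ point, and $|Iu_j|$ vanishes on every set of $\sigma$-finite $\Hd^2$ measure.
\end{enumerate}
\end{theorem}

The proof has two parts. We first move all the energy onto countably many flat walls, and then apply Theorem~\ref{cascade} to each of them.

Call a bounded open convex set $H$ a \emph{flat cell} of $u$ if $u$ agrees near $\overline H$ with a flat wall whose interface meets $H$. In that case $\W(u;\partial H)=0$.

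\begin{proposition}\label{flatten}
Let $u$ be a $BV$ solution in $\Omega$, let $V\subset\Omega$ be open, and let $\eta>0$. There is a $BV$ solution $u'$, equal to $u$ outside a compact subset of $V$ of volume at most $\eta$, with
\[
\|u'-u\|_\infty\le\eta,\qquad \|\np u'\|_\infty\le\|\np u\|_\infty+\eta .
\]
Moreover, $u'$ has finitely many flat cells with disjoint closures in $V$ whose union $H$ satisfies
\[
\W(u';V\setminus H)\le\eta,\qquad \W(u';H)\le\W(u;V)+\eta .
\]
\end{proposition}

\begin{proof}
We use the block \eqref{block} with $N=1$, $a$ small, and $s=a/4$. All constants $C$ in this proof are absolute.

\emph{Step 1: The model.} For these parameters $b-w_0=a(1-\psi)_+$, with $\psi$ as in \eqref{P}. Thus
\[
|\np(b-w_0)|\le Ca,\qquad |P|\le \frac C{as}.
\]
Write $W_F=\W(w_0;F)=4/(3s)$. The wall of $b$ in $F$ has strength $h_\pm(a)\le1$. In $P\setminus F$ there are boundedly many walls, with jumps at most $Ca$ and horizontal sections of length at most $C/a$. By \eqref{slice}, their energy is at most $Ca^2W_F$.

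Near each point of $F\setminus\{xz=0\}$, the function $b$ is a flat wall. So we can choose finitely many balls with disjoint closures in $\{\psi<1-3a^2\}$ which are flat cells of $b$, centered on $F$, and which cover all but a fraction $7a^2$ of $F$. Their union $H_0$ satisfies
\begin{equation}\label{model}
\W(b;H_0)\le W_F,\qquad \W(b;P\setminus H_0)\le Ca^2W_F .
\end{equation}

\emph{Step 2: Gluing.} Suppose that $u_r$ are $BV$ solutions near $\overline P$ such that, as $r\to0$,
\begin{equation}\label{blow}
u_r\to w_0\ \text{uniformly},\qquad \nabla u_r\to\nabla w_0\ \text{in }L^4,\qquad \W(u_r;\cdot)\overset{*}{\rightharpoonup}\W(w_0;\cdot).
\end{equation}
For $c\in(a^3,2a^3)$ let $u_r^c=\max\{u_r,b-c\}$. This is a Lipschitz solution. Once $\|u_r-w_0\|_\infty<a^3/2$, it equals $u_r$ where $\psi\ge1-a^2/2$ and equals $b-c$ where $\psi\le1-3a^2$. The interface $S_c=\{b-u_r=c\}$ lies in the shell $K=\{1-3a^2\le\psi\le1\}$.

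For a.e.\ $c$ the set $\{b-u_r>c\}$ has finite perimeter, so $\nabla u_r^c\in BV$. The approximate discontinuity sets of $\nabla b$ and $\nabla u_r$ are $\sigma$-finite for $\Hd^2$. Hence they meet $S_c$ in an $\Hd^2$-null set for all but countably many $c$. At the other points of $S_c$, a jump of $\nabla u_r^c$ can only be the approximate limit of $\pm\nabla(b-u_r)$. The coarea formula therefore gives
\[
\frac1{a^3}\int_{a^3}^{2a^3}\W(u_r^c;S_c)\,dc\le\frac1{12a^3}\int_K|\np(b-u_r)|^4\,d\ex .
\]
As $r\to0$ the right side tends to a limit that is at most $Ca|K|\le Ca^3|P|\le Ca^2W_F$. Also $\limsup_r\W(u_r;K)\le\W(w_0;K)\le6a^2W_F$.

Off $S_c$, the function $u_r^c$ agrees locally with $u_r$ or with $b-c$. So for every small $r$ there is a $c$ such that $u_r^c$ is a $BV$ solution, the balls in $H_0$ are flat cells of it, and by \eqref{model}
\begin{equation}\label{glued}
\W(u_r^c;H_0)\le W_F,\qquad \W(u_r^c;\overline P\setminus H_0)\le Ca^2W_F .
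\end{equation}

\emph{Step 3: Covering.} For $\Hd^2$-a.e.\ $\ex\in J_{\nabla u}\cap V$, the functions $u_r=r^{-1}(u(\ex+r\,\cdot)-u(\ex))$ converge locally to a flat wall $w$ in the sense of \eqref{blow}. The convergence of the measures follows from \cite[Theorems 2.83 and 3.78]{AFP}.

Using the symmetries, choose finitely many copies of $P$ adapted to $w$, with disjoint closures in $B_1$, whose bases carry all but a fraction $a^2$ of $\W(w;B_1)$. Apply Step 2 in each copy. The constants in \eqref{glued} do not change, because a symmetry multiplies all energies by the same factor.

For every small $r$ we obtain a modification of $u$ on a compact subset of $B_r(\ex)$ with the following properties. Its flat cells carry energy at most $(1+a^2)\W(u;B_r(\ex))$. The rest of $\overline{B_r(\ex)}$ carries energy at most $Ca^2\W(u;B_r(\ex))$. Its horizontal gradient is bounded by $(1+Ca)\|\np u\|_\infty$, and so it differs from $u$ by $O(r)$.

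Since $J_{\nabla u}\cap V$ has volume zero, it lies in an open subset of $V$ of volume at most $\eta$. By the Vitali-Besicovitch theorem, finitely many disjoint closed balls of the above kind, contained in this subset and as small as we wish, carry all but $\eta/2$ of $\W(u;V)$. We modify $u$ in each of them. If $a$ is small enough, the result has all the stated properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $M=\|\np u\|_\infty$. We may assume $M>0$. Fix $0<\delta<M/5$, and set $u^0=u$ and $H^0=\emptyset$.

For $k\ge1$, apply Proposition~\ref{flatten} to $u^{k-1}$ with $V=\Omega\setminus\overline{H^{k-1}}$ and $\eta=2^{-k}\delta$. Call the result $u^k$, and let $H^k$ be the union of all flat cells obtained so far. Earlier cells are not affected by later steps. Hence
\begin{equation}\label{flatseq}
\W(u^k;\Omega\setminus H^k)\le2^{-k}\delta,\qquad \W(u^k;H^k)\le\W(u;\Omega)+2\delta .
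\end{equation}
The sequence $u^k$ converges uniformly to a function $u^\infty$. The volumes of the modified sets are summable, so $\nabla u^k$ is eventually constant at a.e.\ point. Thus $u^\infty$ is a solution with $\|\np u^\infty\|_\infty\le M+\delta$.

Enumerate the cells as $H_i$ and put $H=\bigcup_iH_i$. In $H_i$ the function $u^\infty$ is a flat wall $w_i$ of strength at most $M+\delta$. Let $w_i^n$ and $\tilde w_i$ be given by Theorem~\ref{cascade} with $U=H_i$, and define
\[
\tilde u=u^\infty+\sum_i(\tilde w_i-w_i),\qquad u^{k,n}=u^k+\sum_{H_i\subset H^k}(w_i^n-w_i).
\]
Then $\tilde u$ is a Lipschitz solution with $\tilde u=u$ on $\partial\Omega$, $\|\tilde u-u\|_\infty\le2\delta$, and $\|\np\tilde u\|_\infty\le5(M+\delta)\le6M$.

The $u^{k,n}$ are $BV$ solutions. If we let $n\to\infty$ and then $k\to\infty$, they converge to $\tilde u$ in $W^{1,p}$ for every $p<\infty$. By Theorem~\ref{cascade}(i) and (iv),
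\[
\lim_{n\to\infty}\W(u^{k,n};\Omega)=\W(u^k;\Omega\setminus H^k)+|I\tilde u|(H^k).
\]
Lemma~\ref{sandwich} and \eqref{flatseq} now give
\[
|I\tilde u|(\Omega)\le\E'(\tilde u)\le\E''(\tilde u)\le|I\tilde u|(H)\le(1+\delta)\big(\W(u;\Omega)+2\delta\big).
\]
So the first three inequalities are equalities, and $|I\tilde u|$ is concentrated on $H$. By Theorem~\ref{cascade}(iii), Lemma~\ref{density} applies. This proves (i) and (iii) for $\tilde u$.

Finally, let $u_j$ be the function $\tilde u$ for $\delta=\delta_j\to0$. By Lemma~\ref{strong}, $u_j\to u$ in $W^{1,p}$ for all $p<\infty$. The last display and lower semicontinuity give $|Iu_j|(\Omega)\to\W(u;\Omega)$.
\end{proof}

\begin{remark}
By a diagonal argument, the recovery sequences for $u_j$ can be chosen to converge in $W^{1,p}$ for every $p<\infty$. The phenomenon thus persists under the a priori $L^p(\Omega)$ bound on the gradient, $p>6$, considered in \cite{NY}. The theorem also shows that $\W$ is not lower semicontinuous among Lipschitz solutions of finite limit energy.
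\end{remark}

\section{Point Defects}\label{sec:points}

If the gradient is not bounded, the energy can also concentrate on sets much smaller than a wall. Let $\Pi=\{y=0\}$.

\begin{theorem}\label{points}
Let $D_i\subset\Pi$ be finitely or countably many disjoint open discs with closures in $\Omega$. Let $r_i$ be their radii, and let $\mathbf p_i\in\partial D_i$ be the point where $z$ is smallest. There is a solution $u$ with $\np u\in L^p(\Omega)$ for all $p<4$ such that
\[
Iu=(-\mu,0),\qquad \mu=\frac23\,\Hd^2\mres\Big(\Omega\cap\Pi\setminus\bigcup_iD_i\Big)+\frac{2\pi}3\sum_ir_i^2\,\delta_{\mathbf p_i},
\]
and
\[
\E'(u)=\E''(u)=\mu(\Omega)=\W(w_0;\Omega).
\]
It minimizes $\E'$ among solutions that agree with it outside a compact subset of $\Omega$. If the discs cover almost all of $\Omega\cap\Pi$, then $\mu$ is purely atomic and $\Hd^2(J_{\nabla u})=0$.
\end{theorem}

We begin with one disc, and approximate it by sets with a corner. For $0\le\beta\le\pi/4$, let $D^\beta\subset\R^2$ be the interior of the convex hull of the point $(0,-1)$ and the disc of radius $\cos\beta$ centered at the origin. Thus $D^0$ is the unit disc and $D^\beta\subset D^0$. We identify $\R^2$ with $\Pi$ and put
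\[
\mathcal C=\{\ex:(x,z+|y|)\in D^0\}.
\]

\begin{proposition}\label{hole}
There are solutions $u^\beta$ in $\R^3$, $0\le\beta\le\pi/4$, such that:
\begin{enumerate}[(i)]
\item $0\le u^\beta-w_0\le1$, and $u^\beta=w_0$ outside $\mathcal C$;
\item $\int_{\mathcal C\cap\{|y|<L\}}|\np u^\beta|^p\le C_p(1+L)$ for $2\le p<4$ and $L>0$;
\item $u^\beta\to u^0$ strongly on bounded sets as $\beta\to0$;
\item for $\beta>0$, $u^\beta$ is locally a $BV$ solution with only calibrated walls, and
\[
\W(u^\beta;\cdot)=\tfrac23\Hd^2\mres(\Pi\setminus D^\beta)+\mu_\beta,
\]
where $\mu_\beta\to\frac{2\pi}3\delta_{(0,0,-1)}$ against bounded continuous functions as $\beta\to0$.
\end{enumerate}
\end{proposition}

\begin{proof}
In auxiliary variables $(x,y,\zeta)$, let
\[
d=\dist\big((x,\zeta),\R^2\setminus D^\beta\big),\qquad \Theta=\sqrt{y^2+d^2},\qquad n=\nabla\Theta .
\]
Then $|n|=1$ a.e. Define $u^\beta$ by
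\begin{equation}\label{cone}
\Psi(x,y,\zeta)=(x,y,\zeta-\Theta),\qquad u^\beta\circ\Psi=\tfrac12(\zeta+\Theta).
\end{equation}

To see that this makes sense, write $(x,\zeta)=\rho(\sin\vartheta,-\cos\vartheta)$ with $|\vartheta|\le\pi$. In $D^\beta$ we have
\[
d=\cos\beta-\rho\quad\text{if }|\vartheta|\ge\beta,\qquad d=(1+\zeta)\cos\beta-|x|\sin\beta\quad\text{if }|\vartheta|\le\beta .
\]
Hence $n_3=(d/\Theta)\cos\max\{|\vartheta|,\beta\}$ in $D^\beta\times\R$, and $n_3=0$ elsewhere. Since $d\le1$,
\begin{equation}\label{n3}
1-n_3\ge1-\cos\beta,\qquad 1-n_3\ge c\big(\vartheta^2+\min\{y^2,1\}\big),
\end{equation}
with an absolute constant $c>0$. So $\Psi$ is a bi-Lipschitz map of $\R^3$ onto itself if $\beta>0$. If $\beta=0$, the same is true on each set $\{|y|\ge y_0\}$, $y_0>0$.

The Jacobian of $\Psi$ is $1-n_3$, and differentiating \eqref{cone} gives
\begin{equation}\label{stereo}
\np u^\beta\circ\Psi=\frac{n_\bot}{1-n_3},\qquad \partial_zu^\beta\circ\Psi=\frac{1+n_3}{2(1-n_3)}=\frac12\Big|\frac{n_\bot}{1-n_3}\Big|^2 .
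\end{equation}
Thus \eqref{hj} holds a.e. We have $(u^\beta-w_0)\circ\Psi=\Theta-|y|$, and $\Psi$ maps $\{(x,\zeta)\notin D^0\}$ onto the complement of $\mathcal C$. This gives (i).

By \eqref{stereo}, the integral in (ii) is at most
\[
C\int_{D^0\times(-L,L)}(1-n_3)^{1-p/2}.
\]
By \eqref{n3} this is at most $C_p(1+L)$, because $(\vartheta^2+y^2)^{1-p/2}$ is locally integrable in the $(\vartheta,y)$-plane for $p<4$.

As $\beta\to0$, $\Theta$ converges uniformly, so $u^\beta\to u^0$ locally uniformly in $\{y\ne0\}$. By (i) and (ii), it follows that $u^0\in W^{1,3/2}_{\rm loc}(\R^3)$. Hence $u^0$ is a solution, and (iii) follows from Lemma~\ref{strong}.

Now let $\beta>0$. The field $n$ is piecewise smooth. In $D^\beta\times\R$ it satisfies $|\nabla n|\le C(\Theta^{-1}+\rho^{-1})$, which is locally integrable. It jumps only on $\Pi\setminus D^\beta$ and on the strip $S=\{x=0,\ -1<\zeta<0\}$. By \eqref{stereo}, $u^\beta$ is Lipschitz with $\nabla u^\beta\in BV_{\rm loc}$. On $\Pi\setminus D^\beta$ the map $\Psi$ is the identity and the wall is that of $w_0$.

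On $S$ we have $d=(1+\zeta)\cos\beta$, and we write $y=d\tan\phi$ with $|\phi|<\pi/2$. Then $n_3=\cos\phi\cos\beta$, and $n_1=\mp\cos\phi\sin\beta$ on the side $\pm x>0$. So $\Psi(S)\subset\{x=0\}$ is a concave crease, and on it
\[
|[\np u^\beta]|=\frac{2\cos\phi\sin\beta}{1-\cos\phi\cos\beta},\qquad dy\,dz=(1-\cos\phi\cos\beta)\frac{d}{\cos^2\phi}\,d\phi\,d\zeta .
\]
Its energy $\mu_\beta$ is therefore the image of the measure
\[
\frac23\,\frac{\cos\phi\,\sin^3\beta\,\cos\beta}{(1-\cos\phi\cos\beta)^2}\,(1+\zeta)\,d\phi\,d\zeta
\]
under the map $(\phi,\zeta)\mapsto(0,d\tan\phi,\zeta-d/\cos\phi)$.

Substitute $\phi=\beta q$. For fixed $(q,\zeta)$, the image point tends to $(0,0,-1)$ as $\beta\to0$. Also $1-\cos\phi\cos\beta$ is asymptotic to $\beta^2(1+q^2)/2$ and bounded below by a fixed multiple of it. By dominated convergence, $\mu_\beta$ tends to a Dirac mass at $(0,0,-1)$ of size
\[
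\frac23\int_{-1}^0(1+\zeta)\,d\zeta\int_\R\frac{4\,dq}{(1+q^2)^2}=\frac{2\pi}3 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{points}]
Let $\phi_i^\beta$ be the copy of $u^\beta-w_0$ obtained by the translation and dilation taking $D^0$ to $D_i$. These functions vanish outside the disjoint sets $\{(x,z+|y|)\in D_i\}$. Set
\[
u=w_0+\sum_i\phi_i^0,\qquad u_{m,\beta}=w_0+\sum_{i\le m}\phi_i^\beta .
\]
By Proposition~\ref{hole}(ii) and scaling,
\[
\int_\Omega|\np\phi_i^\beta|^p+|\partial_z\phi_i^\beta|^{p/2}\le C_{p,\Omega}\,r_i^2\qquad(2\le p<4).
\]
Since $\sum r_i^2<\infty$, $u$ is a solution with the stated integrability. Moreover $u_{m,\beta}\to u$ strongly as $\beta\to0$ and then $m\to\infty$.

For $\beta>0$, the $u_{m,\beta}$ are $BV$ solutions with only calibrated walls. By Proposition~\ref{hole}(iv), the measures $\W(u_{m,\beta};\cdot)$ converge to $\mu$ in $\Omega$, together with their total masses. Passing to the limit in \eqref{cal} gives $Iu=(-\mu,0)$. Lemma~\ref{sandwich} then gives $\E'(u)=\E''(u)=\mu(\Omega)$. This equals $\W(w_0;\Omega)$, since each atom has mass $\frac23\Hd^2(D_i)$.

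If $u'$ agrees with $u$ outside a compact set and $\E'(u')<\infty$, then $\dive\Sigma(\nabla u')$ and $\dive\Sigma(\nabla u)$ have the same integral. Hence $\E'(u')\ge|Iu'|(\Omega)\ge\mu(\Omega)$.

Finally, $u$ is given by \eqref{cone} with $d$ the distance to the complement of $\bigcup_iD_i$. The field $d\,\nabla d$ is continuous except at the centers of the discs. By \eqref{stereo}, $\nabla u$ is therefore continuous in $\{y\ne0\}$ outside countably many curves. It is also continuous at the points of each $D_i$ off its vertical diameter, since there $\Psi$ is a local diffeomorphism. This proves the last claim.
\end{proof}

\begin{remark}
The exponent $4$ is sharp: if $u\in AG_0^{3D}(\Omega)$ and $\np u\in L^4$, then $Iu$ has no atoms. To see this, test $Iu$ with a cutoff $\varphi(\ex_\bot/r,z/r^2)$, supported in a cylinder $Q_r$ of volume $Cr^4$. By H\"older's inequality, the result is at most $C\|\np u\|_{L^4(Q_r)}^3+C\|\np u\|_{L^4(Q_r)}^2$, which tends to zero.
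\end{remark}

\section{Failure of Compactness in the 3D Aviles-Giga Space}\label{sec:wild}

In all the examples above, the $\Gamma$-limit equals $|Iu|(\Omega)$. Our last result shows that this functional does not have the compactness that holds in the planar theory \cite{ADM}.

\begin{theorem}\label{wild}
There are solutions $u_j=u_j(x,z)$ with $Iu_j=0$ and $\np u_j$ bounded in $L^3(\Omega)$ such that $u_j\rightharpoonup z/2$ in $W^{1,3/2}(\Omega)$. No subsequence of $\nabla u_j$ converges in $L^1(\Omega)$.

Consequently, if $\E''(u)=|Iu|(\Omega)$ for all $u\in AG_0^{3D}(\Omega)$, then there is a sequence with energies $\E_{\e_j}$ tending to zero, bounded in $W^{1,3/2}$ and with horizontal gradients bounded in $L^3$, whose gradients are not precompact in $L^1$.
\end{theorem}

The proof is a staircase laminate construction in the sense of \cite{Far,CFM}. It depends on having only $L^3$ integrability: for Burgers' equation in $L^4$, the quadratic entropy already selects entropy solutions \cite{DOW}.

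For $\Phi=\Phi(x,z)$ write $m[\Phi]=(\partial_x^2\Phi,\,2\partial_x\partial_z\Phi,\,3\partial_z^2\Phi)$. For $m\in\R^3$ put
\[
V(m)=m_2-m_1^2,\qquad T(m)=m_3-3m_1m_2+2m_1^3 .
\]
Let $\mathcal U=\{V>0\}$, and define $\Lambda=5V^{3/2}+|T|$ on $\overline{\mathcal U}$. Let $Q=(0,1)^2$.

\begin{lemma}\label{stair}
If $m:\overline Q\to\mathcal U$ is continuous, there is $\phi\in C_c^\infty(Q)$ such that $m+m[\phi]$ takes values in $\mathcal U$ and
\[
\int_Q\Lambda(m+m[\phi])<\frac23\int_Q\Lambda(m),\qquad \int_Q|\partial_x^2\phi|^3<3\int_Q\Lambda(m).
\]
\end{lemma}

\begin{proof}
Suppose first that $m$ is constant. For $p\in\R$ and $c\ne0$, consider the segment
\[
\gamma(t)=(p,p^2,p^3)+2ct\,\big(1,\,2(p+c),\,3(p+c)^2\big),\qquad 0\le t\le1 .
\]
A computation gives
\[
V(\gamma(t))=4c^2t(1-t),\qquad T(\gamma(t))=2c^3t(3-12t+8t^2).
\]
For $c>0$ and $t\in(0,1/2]$, the ratio $T/V^{3/2}$ takes every value in $[-1,\infty)$. It changes sign with $c$. Hence $m=\gamma(t)$ for some $p$, $c$ and $t\in(0,1/2]$.

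We claim that $\Lambda(m)\ge4t|c|^3$. If $t\le1/12$, then $|T|\ge4t|c|^3$. If $1/12\le t\le1/2$, then $V^{3/2}\ge\frac45t|c|^3$. Since $\Lambda(\gamma(0))=0$ and $\Lambda(\gamma(1))=2|c|^3$, the probability measure $\pi=(1-t)\delta_{\gamma(0)}+t\delta_{\gamma(1)}$ satisfies
\begin{equation}\label{gain}
\int\Lambda\,d\pi\le\tfrac12\Lambda(m),\qquad \int|m_1'-m_1|^3\,d\pi(m')\le8t|c|^3\le2\Lambda(m).
\end{equation}

Choose $0<t_0<t<t_1<1$ with $t_0$ close to $0$ and $t_1$ close to $1$. Let $g$ be smooth and periodic, with $g''$ taking values between $2c(t_0-t)$ and $2c(t_1-t)$, and equal to one of these numbers outside a set of small measure. Let $\chi\in C_c^\infty(Q;[0,1])$ equal $1$ outside a set of small measure. Put
\[
\phi=\lambda^{-2}\chi\,g\big(\lambda(x+(p+c)z)\big).
\]
For large $\lambda$, the values of $m+m[\phi]$ lie within $O(1/\lambda)$ of the compact set $\gamma([t_0,t_1])\subset\mathcal U$, and their distribution is close to $\pi$. So \eqref{gain} gives the conclusion.

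The same $\phi$ works for every function with values in a small neighborhood of the constant $m$. In the general case, cover $m(\overline Q)$ by finitely many such neighborhoods. Divide $Q$ into squares of side $r$, so small that the image of each lies in one of the neighborhoods. On each square use a translate of $r^2\phi(\cdot/r)$ with the corresponding $\phi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{wild}]
Start from $\Phi^0=xz/2$, for which $m[\Phi^0]=(0,1,0)$. Apply Lemma~\ref{stair} repeatedly, extending each perturbation periodically. We obtain smooth functions $\Phi^k$ such that $m^k=m[\Phi^k]$ is periodic and
\[
\int_Q\Lambda(m^k)+\int_Q|m_1^{k+1}-m_1^k|^3\le C(2/3)^k .
\]
So $m_1^k$ converges in $L^3(Q)$ to some $v$, while $V(m^k)\to0$ in $L^{3/2}$ and $T(m^k)\to0$ in $L^1$. Hence $m^k\to(v,v^2,v^3)$ in $L^3\times L^{3/2}\times L^1$.

The functions $\partial_x\Phi^k$ converge to a function $u$ such that $u-z/2$ is periodic, $\partial_xu=v$, and $\partial_zu=v^2/2$. Thus $u$ is a solution. The identity $\partial_x(m_3^k/3)=\partial_z(m_2^k/2)$ passes to the limit and gives
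\[
\dive\Sigma(\nabla u)=\partial_x(v^3/3)-\partial_z(v^2/2)=0 .
\]
The field $\Sigma'(\nabla u)=(0,v^3/6,0)$ does not depend on $y$, so it is also divergence free. Thus $Iu=0$.

The functions $u_j=u(j\,\cdot)/j$ have the stated bounds and converge weakly to $z/2$. If a subsequence of $\nabla u_j$ converged in $L^1$, then $z/2$ would solve \eqref{hj}, which it does not. For the last assertion, take a diagonal sequence from the recovery sequences of the $u_j$.
\end{proof}

\begin{remark}\label{open}
Several questions remain. We have not shown that the $\Gamma$-limit exists at every solution, nor that it equals $|Iu|(\Omega)$ at every Lipschitz solution. The solutions of Theorem~\ref{cascade} have slightly more energy than the flat wall in general, and we do not know whether a Lipschitz minimizer of the limit energy can have a diffuse part. We also do not know whether the diffuse part of $|Iu|$ can have Hausdorff dimension larger than two.
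\end{remark}

\end{document}
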